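# Generic Quantum States from Distributed Randomized Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a distributed randomized measurement, each laboratory applies a Haar-random unitary, measures several copies in a fixed basis, and records the outcomes but not the unitary. The information contained in three such shots was recently characterized. We determine what higher orders contain. For any number of parties, correlators of order less than $40d$, where $d$ is the largest local dimension, determine a generic state up to local unitaries and partial transpositions. These ambiguities persist at every order, so the characterization is complete. For two parties, order $6d-3$ suffices and fixes the negativity and the separability of a generic state. Third order is never sufficient for two or more parties. Genericity cannot be dropped: we exhibit a separable and an entangled state whose correlators agree at all orders.

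## I. Introduction

Randomized measurements estimate nonlinear functions of a quantum state from repeated shots in random bases [1–3]. In their least demanding form the bases are never recorded, and the laboratories share only their outcomes and the knowledge of which shots used the same setting. The basic question is how much of the state survives this loss of information.

Scala, Mattiacci and Sarbicki [4] answered it for three shots, extending earlier bipartite results [5,6]. They identified the cubic invariants retained by the averaged data and reduced their reconstruction to $3\times3$ matrices, for any number of parties of dimension at least three. They also showed that the data are unchanged by partial transposition, so that $\operatorname{Tr}\rho^3$ and $\operatorname{Tr}(\rho^{\Gamma_B})^3$ enter only through their sum. Higher orders were left open.

Other schemes obtain more by assuming more control. Classical shadows use the recorded unitaries [7,8]. Wyderka et al. [9] reach general local-unitary invariants by measuring several product bases after each rotation. With a single basis, they obtain those continuous two-qubit invariants of Makhlin [10] that are even under partial transposition. Eisfeld and Wyderka [11] determined how many bases the other two require at their own degree. They also found a three-qubit invariant that is even under partial transposition but cannot be isolated with product observables at third order. At low order, therefore, partial transposition is not the only obstruction.

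We prove that for generic states it is the only obstruction beyond local unitaries, once the order exceeds a bound that is **linear in the local dimension and independent of the number of parties**. The data then determine the entire state up to these symmetries. We are not aware of such a result beyond one party or two qubits. The problem is an instance of orbit recovery from projections with unknown orientations [12,13], where completeness has to be established for each model separately.

The proof uses the state as its own reference frame. Weighting the data by polynomials in the one-party outcome probabilities gives access to matrix entries in the eigenbases of the marginals. Diagonalizing the marginals is a standard step in testing local-unitary equivalence [14], and we align the remaining phases through triple products, as in bispectrum inversion [13]. A tensor-product argument then removes the dependence of the order on the number of parties.

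Section II fixes the protocol. Sections III–V treat one party, two parties and arbitrary parties, and Sec. VI constructs reference blocks. Section VII proves the main theorem, and Sec. VIII establishes its limits.

## II. Randomized measurements

Consider $\bigotimes_{k=1}^n\mathbb C^{d_k}$ with $d_k\ge2$, and put $d=\max_kd_k$. For a Hermitian operator $X$ and a setting $U=\bigotimes_kU_k$, let
$$p_X(\boldsymbol i)=\langle\boldsymbol i|UXU^\dagger|\boldsymbol i\rangle .$$
The correlators of order $t$ are
$$y^{(t)}_\rho(\boldsymbol i_1,\dots,\boldsymbol i_t)=\mathbb E\prod_{h=1}^tp_\rho(\boldsymbol i_h),\tag{2.1}$$
where $\mathbb E$ averages over independent Haar unitaries, or over exact local $t$-designs. They form the probability distribution of $t$ shots at one unrecorded setting. Summing over outcomes gives all lower orders and all marginals. Hence $y^{(t)}_\rho$ fixes the mean of every polynomial of degree at most $t$ in the outcome probabilities of $\rho$ and its marginals.

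Let $G$ be the group generated by local unitary conjugations and by the transpositions of single parties. The correlators are $G$-invariant, because Haar measure is invariant under translation and under $U_k\mapsto\overline{U}_k$ [4,9]. Since $G$ does not preserve positivity, we work in the affine space $\mathcal H$ of Hermitian operators of unit trace.

We say that **order $t$ determines $\rho$** if every $\rho'\in\mathcal H$ with $y^{(t)}_{\rho'}=y^{(t)}_\rho$ lies in the orbit $G\rho$. A property is **generic** if it holds outside the zero set of a nonzero polynomial on $\mathcal H$. It then holds for almost every density matrix.

At party $k$, the $t$ outcomes have an equality pattern, which is a partition of the shots into at most $d_k$ classes. A correlator depends only on the tuple of these patterns, up to simultaneous relabelling of the shots. Let $N_t$ be the number of orbits of such tuples. The coordinate count of Ref. [4] extends to all orders and dimensions.

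**Proposition 1.** *The $N_t$ orbit correlators are linearly independent functions on $\mathcal H$.*

*Proof.* Write a linear relation as $\operatorname{Tr}[\rho^{\otimes t}\mathcal T(\Delta)]=0$. Here $\mathcal T$ is the local twirl, and $\Delta$ is a real diagonal operator whose entries depend only on the pattern orbit. The operators $\rho^{\otimes t}$ span the commutant of the copy permutations, which contains $\mathcal T(\Delta)$. Thus $\mathcal T(\Delta)=0$.

The twirl fixes every product $\bigotimes_kP_{\pi_k}$ of local copy permutations, so $\Delta$ is orthogonal to these products. The diagonal of $P_\pi$ indicates that the outcomes are constant on the cycles of $\pi$. By Möbius inversion, these indicators span all functions of the equality pattern. Hence $\Delta=0$. ∎

## III. One party

### A. Invariants from outcome probabilities

Throughout this section $n=1$, and $p_A$ denotes the vector of diagonal entries of $UAU^\dagger$.

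**Lemma 1.** *Let $\Phi(A,X)$ be a real polynomial in two Hermitian matrices that is invariant under simultaneous unitary conjugation, linear in $X$, and of degree at most $s$ in $A$. There are polynomials $f_i$ of degree at most $s$ such that, for all $A$ and $X$,*
$$\Phi(A,X)=\mathbb E\sum_if_i(p_A)\,p_X(i).\tag{3.1}$$

*Proof.* Choose Hilbert–Schmidt orthonormal coordinates that include the diagonal entries. Give polynomials the Fischer inner product $\langle P,Q\rangle=(P(\partial)Q)(0)$. It is invariant under conjugation, and distinct monomials are orthogonal.

The right-hand sides of (3.1) form a subspace of the finite-dimensional space of admissible $\Phi$. Suppose that $\Phi$ is orthogonal to this subspace. By invariance, it is orthogonal to every monomial in the diagonal entries. It therefore vanishes when $A$ and $X$ are both diagonal.

For diagonal $A$, averaging over diagonal unitaries gives $\Phi(A,X)=\Phi(A,\operatorname{diag}X)=0$. Every $A$ can be diagonalized, so $\Phi=0$. ∎

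Taking $X=I$ shows that every invariant polynomial of degree at most $s$ in $A$ equals $\mathbb Ef(p_A)$ with $\deg f\le s$. In particular, order $d$ determines the spectrum.

### B. Forms in the eigenbasis

Fix $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with distinct eigenvalues. Let $\mathcal A_j(\Lambda)$ be the real span of the $j$-linear forms
$$(X_1,\dots,X_j)\mapsto\mathbb E\Big[f(p_\Lambda)\prod_{h=1}^jp_{X_h}(i_h)\Big],\qquad\deg f\le j(d-1).\tag{3.2}$$
For $\psi=\sum_a\sqrt{w_a}\,e^{i\theta_a}|a\rangle$ with independent uniform phases, define forms $D_\alpha$ by
$$\mathbb E_\theta\prod_{h=1}^j\langle\psi|X_h|\psi\rangle=\sum_{|\alpha|=j}w^\alpha D_\alpha(X_1,\dots,X_j).\tag{3.3}$$
We write $e_a$ for the unit multi-indices. For example, $D_{je_a}=\prod_h(X_h)_{aa}$.

**Lemma 2.** *Every $D_\alpha$ with $|\alpha|=j$ belongs to $\mathcal A_j(\Lambda)$. The space $\mathcal A_2(\Lambda)$ also contains $X_{aa}Y_{bb}$ and $\operatorname{Re}(X_{ab}Y_{ba})$ for all $a,b$.*

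*Proof.* Put $\psi=U^\dagger|1\rangle$ and $w_a=|\psi_a|^2$, and let $\Lambda_\perp$ be the compression of $\Lambda$ to $\psi^\perp$. The cofactor formula gives $\det(z-\Lambda_\perp)=\sum_aw_a\prod_{b\ne a}(z-\lambda_b)$. Setting $z=\lambda_a$ yields the eigenvector–eigenvalue identity [15],
$$w_a=\frac{\det(\lambda_a-\Lambda_\perp)}{\prod_{b\ne a}(\lambda_a-\lambda_b)} .$$
A polynomial $q(w)$ of degree $j$ is thus an invariant polynomial in $\Lambda_\perp$ of degree at most $j(d-1)$.

Given $\psi$, the remaining measurement basis is Haar distributed in $\psi^\perp$. Lemma 1 in dimension $d-1$ provides a polynomial $f$ of degree at most $j(d-1)$ with
$$\mathbb E\big[f\big(p_\Lambda(2),\dots,p_\Lambda(d)\big)\,\big|\,\psi\big]=q(w).$$
Given $w$, the phases of $\psi$ are uniform. The form (3.2) with all $i_h=1$ therefore equals $\sum_\alpha\mathbb E[q(w)w^\alpha]D_\alpha$. The monomials of degree $j$ are linearly independent on the simplex, so their Gram matrix is invertible. Choosing $q$ from the dual basis isolates each $D_\alpha$.

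Next, let $\ell_a$ be the polynomial of degree $d-1$ with $\ell_a(\lambda_c)=\delta_{ac}$, and let $g$ be an antiderivative of $\ell_b$. Apply Lemma 1 to
$$\Phi(A,X)=[\operatorname{Tr}g(A)-\operatorname{Tr}g(\Lambda)]\operatorname{Tr}[\ell_a(A)X],$$
which has degree $2d-1$ in $A$. Differentiate (3.1) at $A=\Lambda$ in the direction $Y$. The left side becomes $X_{aa}Y_{bb}$. The right side is a sum of forms (3.2) with weights of degree at most $2d-2$. Finally, for $a\ne b$,
$$2\operatorname{Re}(X_{ab}Y_{ba})=D_{e_a+e_b}(X,Y)-X_{aa}Y_{bb}-X_{bb}Y_{aa}.\qquad∎$$

### C. Phase alignment

Let $d\ge3$, and consider complex vectors $v^{ab}$, $a\ne b$, with $v^{ba}=\overline{v^{ab}}$. Let $\tau$ be a vector-valued symmetric trilinear map with real coefficients. For distinct $a,b,c$, put
$$\tau_0=\tau(v^{ab},v^{bc},v^{ca}),\qquad\tau_1=\tau(\overline{v^{ab}},v^{bc},v^{ca}).$$
We call the family **rigid** for $\tau$ if, for every ordered triple, both of the lists
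$$(\operatorname{Re}\tau_0,\operatorname{Im}\tau_0),\qquad(\operatorname{Re}\tau_0,\operatorname{Re}\tau_1,\operatorname{Im}\tau_1)\tag{3.4}$$
are linearly independent.

**Lemma 3.** *Let $v$ be rigid, and let $\tilde v$ be a family with the same $\operatorname{Re}\tau_0$ for every triple. Suppose that each $\tilde v^{ab}$ is a phase multiple of $v^{ab}$ or of its conjugate. Then, after possibly conjugating the whole family $\tilde v$, there are angles $\theta_a$ with $\tilde v^{ab}=e^{i(\theta_a-\theta_b)}v^{ab}$.*

*Proof.* Label each edge $\{a,b\}$ as direct or conjugated, according to the hypothesis. If exactly one edge of a triangle is conjugated, then $\operatorname{Re}\tau_0=\operatorname{Re}(\Omega\tau_1)$ for some phase $\Omega$ and some ordering of the triple. This contradicts (3.4). The case of two conjugated edges reduces to this one by conjugating the triple product.

All edges thus have the same label, and we may assume $\tilde v^{ab}=\omega_{ab}v^{ab}$. The first condition in (3.4) gives $\omega_{ab}\omega_{bc}\omega_{ca}=1$. Take $e^{i\theta_a}=\omega_{a1}$, with $\theta_1=0$. ∎

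## IV. Two parties

Bipartite systems that contain a qubit need their own argument. All other bipartite systems are covered in Sec. V.

### A. Two qubits

This case is essentially contained in Refs. [9,10]. We give a short derivation for completeness.

Let $r_A,r_B$ be the Bloch vectors and $T$ the correlation matrix. The group $G$ acts on them as $O(3)\times O(3)$. The correlators give the joint moments of $r_A\cdot u_A$, $r_B\cdot u_B$ and $u_A^{\mathsf T}Tu_B$ for uniform unit vectors $u_A,u_B$. By homogeneity we may take these vectors to be standard Gaussian.

With $R=(I-\gamma^2TT^{\mathsf T})^{-1}$ and $\tilde R=(I-\gamma^2T^{\mathsf T}T)^{-1}$, Gaussian integration gives
$$\begin{aligned}&\log\mathbb E\,e^{\xi r_A\cdot u_A+\eta r_B\cdot u_B+\gamma u_A^{\mathsf T}Tu_B}\\&\quad=\tfrac12\log\det R+\tfrac12\xi^2r_A^{\mathsf T}Rr_A+\tfrac12\eta^2r_B^{\mathsf T}\tilde Rr_B+\xi\eta\gamma\,r_A^{\mathsf T}RTr_B .\end{aligned}$$
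The terms of degree at most seven fix the singular values of $T$. Generically these are distinct and positive, and we take $T$ diagonal. Vandermonde inversion then gives $r_{A,i}^2$, $r_{B,i}^2$ and $r_{A,i}r_{B,i}$. The remaining common sign of $(r_{A,i},r_{B,i})$ is changed by an element of $G$ that fixes $T$. Thus order seven determines a generic two-qubit state.

### B. A qubit and a qudit

Let $d_A=2$ and $d_B=d\ge3$. After a unitary on $B$, write
$$\rho=\tfrac12\Big(I\otimes\Lambda+\sum_{i=1}^3\sigma_i\otimes B_i\Big)$$
with $\Lambda$ diagonal, and put $X(u)=\sum_iu_iB_i$. If the qubit is measured along $u$, the sum and the difference over its two outcomes give $p_\Lambda$ and $p_{X(u)}$. Define $r_a\in\mathbb R^3$ and $v^{ab}\in\mathbb C^3$ by
$$X(u)_{aa}=r_a\cdot u,\qquad X(u)_{ab}=v^{ab}\cdot u,$$
where the dot product is bilinear. Put $r_0=\sum_ar_a$. We impose four conditions, which Appendix A shows to be generic.

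- **(Q1)** $\Lambda$ has simple spectrum.
- **(Q2)** Any three of $r_1,\dots,r_d$ are linearly independent.
- **(Q3)** For $a\ne b$, a real symmetric $3\times3$ matrix $K$ is fixed by $\operatorname{Tr}K$ and the five numbers $r_0^{\mathsf T}Kr_0$, $r_0^{\mathsf T}Kr_a$, $r_0^{\mathsf T}Kr_b$, $r_a^{\mathsf T}Kr_a$, $r_b^{\mathsf T}Kr_b$.
- **(Q4)** The family $v^{ab}$ is rigid for $\tau(x,y,z)=(x\cdot y)z+(y\cdot z)x+(z\cdot x)y$.

**Proposition 2.** *Under (Q1)–(Q4), order $4d$ determines $\rho$.*

*Proof.* Let $\rho'$ have the same correlators. By Lemma 1, we may rotate it so that $\rho'_B=\Lambda$. For $F\in\mathcal A_j(\Lambda)$, the quantity
$$\mathbb E_u\big[(r_0\cdot u)^lF(X(u),\dots,X(u))\big]\tag{4.1}$$
is a linear combination of correlators of order $l+jd$, since $r_0\cdot u=\operatorname{Tr}X(u)$. We use only $j+l\le4$, so each such quantity agrees for $\rho$ and $\rho'$. Again we take $u$ Gaussian.

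The forms $X_{aa}Y_{bb}$ give all products $r_a\cdot r_b$. After an $O(3)$ transformation of the qubit, the vectors $r_a$ agree.

Fix $a\ne b$ and put $K=\operatorname{Re}[v^{ab}(v^{ab})^\dagger]$, so that $|X_{ab}|^2=u^{\mathsf T}Ku$. Wick's formula gives
$$\mathbb E\,u^{\mathsf T}Ku=\operatorname{Tr}K,\qquad\mathbb E\big[(x\cdot u)(y\cdot u)\,u^{\mathsf T}Ku\big]=(x\cdot y)\operatorname{Tr}K+2x^{\mathsf T}Ky .$$
Evaluated on equal arguments, the forms (3.3) satisfy
$$D_{2e_a+e_b}=3X_{aa}^2X_{bb}+6X_{aa}|X_{ab}|^2,\qquad D_{3e_a+e_b}=4X_{aa}^3X_{bb}+12X_{aa}^2|X_{ab}|^2 .$$
In (4.1), use $|X_{ab}|^2$ with $l=0,2$, the cubic form with $l=1$, and the quartic form with $l=0$. Then exchange $a$ and $b$. This gives the six numbers in (Q3), and hence $K$.

Now $K=MM^{\mathsf T}$ for the $3\times2$ matrix $M=(\operatorname{Re}v^{ab},\operatorname{Im}v^{ab})$. So $K$ fixes $M$ up to $O(2)$, that is, it fixes $v^{ab}$ up to a phase and conjugation.

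Finally, $D_{2e_a+e_b+e_c}$ equals $48X_{aa}\operatorname{Re}(X_{ab}X_{bc}X_{ca})$ plus products of diagonal entries and squared moduli. The averages of those products are already known. By Wick's formula, the remaining term gives $r_a\cdot\operatorname{Re}\tau_0$. The same holds with $r_b$ and $r_c$, so (Q2) fixes $\operatorname{Re}\tau_0$. By Lemma 3, a diagonal unitary and possibly a transposition on $B$ take $\rho'$ to $\rho$. ∎

## V. Arbitrary parties

### A. Nondegeneracy conditions

Assume that $n\ge2$ and that $\prod_{l\ne k}d_l\ge3$ for every $k$. This excludes only the systems of Sec. IV. Put
$$\kappa=1+\sum_k(d_k-1).$$
After local unitaries, every one-party marginal $\Lambda_k$ of $\rho$ is diagonal.

The **weight** of an entry $\langle\boldsymbol i|X|\boldsymbol i'\rangle$ is the number of parties with $i_k\ne i_k'$. The entries of $\rho$ of weight one form vectors $v^{k,ab}$ with components
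$$v^{k,ab}_\beta=\langle a,\beta|\rho|b,\beta\rangle ,$$
where $a\ne b$ are labels of party $k$ and $\beta$ labels all other parties.

A **cube** consists of a set $R$ of $m\ge2$ parties, two distinct labels $a_k(0),a_k(1)$ for each $k\in R$, and one fixed label for each remaining party. Its vertices $x\in\{0,1\}^R$ specify product basis vectors. For $k\in R$, let $v_k(x)$ be the component of $v^{k,a_k(0)a_k(1)}$ at the labels that $x$ specifies on the other parties. Identifying $\mathbb C$ with $\mathbb R^2$, we impose three conditions.

- **(C1)** Every $\Lambda_k$ has simple spectrum.
- **(C2)** If $d_k\ge3$, the family $v^{k,ab}$ is rigid for the entrywise product $\tau(x,y,z)_\beta=x_\beta y_\beta z_\beta$.
- **(C3)** For every cube, the $2^m$ real tensors $\bigotimes_{k\in R}\overline{v_k(x)}$, one for each vertex, form a basis of $(\mathbb R^2)^{\otimes m}$.

Appendix A shows that these conditions are generic.

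Write $\mathcal F_j=\bigotimes_k\mathcal A_j(\Lambda_k)$. Since the local unitaries are independent, each $F\in\mathcal F_j$ is a linear combination of forms
$$\mathbb E\Big[\prod_kf_k(p_{\Lambda_k})\prod_{h=1}^jp_{X_h}(\boldsymbol i_h)\Big],\qquad\deg f_k\le j(d_k-1).\tag{5.1}$$
Consequently, two operators with marginals $\Lambda_k$ and equal correlators of order $j\kappa$ have the same value of $F(\rho,\dots,\rho)$.

### B. Reconstruction by weight

Fix a cube and a vertex $x$. For $k\in R$ and $z_k\in\mathbb C$, put
$$\psi_k=\begin{cases}|a_k(0)\rangle+z_k|a_k(1)\rangle,&x_k=0,\\|a_k(1)\rangle+\bar z_k|a_k(0)\rangle,&x_k=1.\end{cases}$$
At the other parties, let $\psi_k$ be the fixed basis vector. Define $Q_X(z)=\langle\psi|X|\psi\rangle$ with $\psi=\bigotimes_k\psi_k$. By Lemma 2, every coefficient of the phase average $\mathbb E_\theta\prod_{h=1}^jQ_{X_h}$, as a polynomial in the $|z_k|^2$, belongs to $\mathcal F_j$.

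For either value of $x_k$, the off-diagonal part of $|\psi_k\rangle\langle\psi_k|$ is $z_k|a_k(1)\rangle\langle a_k(0)|+\mathrm{h.c.}$ This has two consequences. First,
$$Q_\rho(z)-Q_\rho(0)=\sum_{k\in R}2\operatorname{Re}[z_kv_k(x)]+O(|z|^2).\tag{5.2}$$
Second, if all entries of $X$ of weight less than $m$ vanish, then $Q_X$ is a real-multilinear form $\Theta_X(z)$ that does not depend on $x$. Its coefficients are the entries of $X$ of weight $m$ on the cube.

For a real-linear function $L$ of one complex variable, $\mathbb E_\theta[L(z)\,2\operatorname{Re}(zv)]=|z|^2L(\bar v)$. Let $[\,\cdot\,]_*$ denote the coefficient of $\prod_{k\in R}|z_k|^2$. Then
$$\Big[\mathbb E_\theta\,\Theta_X\,\big(Q_\rho-Q_\rho(0)\big)^m\Big]_*=m!\;\Theta_X\Big(\big(\overline{v_k(x)}\big)_{k\in R}\Big).\tag{5.3}$$
Indeed, total degree $2m$ allows only the linear terms of (5.2), and degree two in each variable requires each of those terms exactly once.

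**Proposition 3.** *Under (C1)–(C3), order $(n+1)\kappa$ determines $\rho$.*

*Proof.* Let $\rho'$ have the same correlators. By Lemma 1, we may rotate it to have the marginals $\Lambda_k$. All forms in $\mathcal F_j$ with $j\le n+1$ then agree on $\rho$ and $\rho'$.

*Weight zero.* Products of the forms $D_{e_a}$ show that the diagonal entries agree.

*Weight one.* Use $\operatorname{Re}(X_{ab}Y_{ba})$ at party $k$ and products of diagonal entries at the other parties. This gives
$$\operatorname{Re}\big(v^{k,ab}_\beta\,\overline{v^{k,ab}_{\beta'}}\big)\qquad\text{for all }\beta,\beta'.$$
This is the Gram matrix of a list of vectors in $\mathbb R^2$. It fixes $v^{k,ab}$ up to a phase and conjugation.

If $d_k\ge3$, use also $D_{e_a+e_b+e_c}$ at party $k$ and $D_{3e_{\beta_l}}$ at each party $l\neq k$. The result is $12\operatorname{Re}(v^{k,ab}_\beta v^{k,bc}_\beta v^{k,ca}_\beta)$ plus known products of diagonal entries and squared moduli. Lemma 3 therefore applies.

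In either case, a diagonal unitary and possibly a transposition at party $k$ make all the vectors $v^{k,ab}$ agree. These operations leave unchanged every entry that is diagonal at party $k$. We can thus perform them for each party in turn.

*Higher weight.* Let $2\le m\le n$, and suppose that $X=\rho'-\rho$ has no nonzero entry of weight less than $m$. On a cube of size $m$ we have $Q_{\rho'}=Q_\rho+\Theta_X$. Put $P=Q_\rho-Q_\rho(0)$. The phase averages of $Q_\rho^j$ and $Q_{\rho'}^j$ agree for $j\le m+1$, so
$$\mathbb E_\theta\big[(P+\Theta_X)^{m+1}-P^{m+1}\big]=0 .$$
Terms containing at least two factors $\Theta_X$ have total degree at least $3m-1>2m$. Taking $[\,\cdot\,]_*$ and using (5.3) gives
$$(m+1)!\;\Theta_X\Big(\big(\overline{v_k(x)}\big)_{k\in R}\Big)=0$$
at every vertex. By (C3), $\Theta_X=0$. Every entry of weight $m$ lies on some cube of size $m$, and induction gives $X=0$. ∎

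## VI. Reference blocks

The order in Proposition 3 grows with $n$. To remove this growth, we use marginals that are already known to read out larger ones linearly.

For a unit-trace Hermitian operator $\sigma$ on a set of parties, define the linear map
$$L_\sigma:\ X\longmapsto\Big(\mathbb E\Big[p_X(\boldsymbol i_0)\prod_{h=1}^sp_\sigma(\boldsymbol i_h)\Big]\Big)_{\boldsymbol i_0,\dots,\boldsymbol i_s}\tag{6.1}$$
on all Hermitian operators of those parties. We call $\sigma$ an **$s$-reference** if $L_\sigma$ is injective.

**Lemma 4.** *An operator $\rho$ satisfying (C1)–(C3) is an $s$-reference for every $s\ge(n+1)\kappa-1$.*

*Proof.* Suppose $L_\rho(X)=0$. The entries of $p_\rho$ sum to one, so $\mathbb E[g(p_\rho)p_X(\boldsymbol i)]=0$ for every polynomial $g$ of degree at most $s$. By (5.1), $F(X,\rho,\dots,\rho)=0$ for all $F\in\mathcal F_j$ with $j\le n+1$.

The case $j=1$ shows that the diagonal of $X$ vanishes. The case $j=2$ gives
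$$\operatorname{Re}\big(\langle a,\beta|X|b,\beta\rangle\,\overline{v^{k,ab}_{\beta'}}\big)=0\qquad\text{for all }\beta,\beta'.$$
By (C3) with $m=2$, the components of $v^{k,ab}$ span $\mathbb R^2$. Hence the entries of weight one vanish.

If all entries of weight less than $m$ vanish, the left side of (5.3) is a combination of the forms $F(X,\rho,\dots,\rho)$ with $j\le m+1$, and so is zero. Condition (C3) gives $\Theta_X=0$. Induction gives $X=0$. ∎

**Lemma 5.** *Let $s=20d-16$. On any union of disjoint blocks of three or four parties, a generic $\sigma$ is an $s$-reference.*

*Proof.* A block of three or four parties has $(n+1)\kappa-1\le5(4d-3)-1=s$. Choose on each block an operator $\sigma_b$ satisfying (C1)–(C3). Independence of the local unitaries gives
$$L_{\otimes_b\sigma_b}=\bigotimes_bL_{\sigma_b},$$
which is injective by Lemma 4. Thus some maximal minor of $L_\sigma$ is a nonzero polynomial in $\sigma$. ∎

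The degree $s$ does not grow with the number of blocks, because the same $s$ shots serve all blocks at once.

**Lemma 6.** *Let $R_1,\dots,R_q$ be disjoint sets of parties with union $R$. Suppose that each $\rho_{R_i}$ is an $s$-reference and equals $\rho'_{R_i}$. If the correlators of order $qs+1$ agree, then $\rho_R=\rho'_R$.*

*Proof.* Keep the outcomes on all of $R$ in one shot. For each $i$, keep the outcomes on $R_i$ alone in $s$ further shots. The resulting correlators are $\big(\bigotimes_iL_{\rho_{R_i}}\big)(\rho_R)$. For $\rho'$, they are the image of $\rho'_R$ under the same injective map. ∎

## VII. Completeness theorem

**Theorem 1.** *Let $n\ge1$ and $2\le d_k\le d$. Order $t$ determines a generic state up to local unitaries and partial transpositions, where*
$$t=\begin{cases}d,&n=1,\\6d-3,&n=2,\\40d-31,&n\ge3.\end{cases}$$
*That is, for generic $\rho$ and every $\rho'\in\mathcal H$,*
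$$y^{(t)}_{\rho'}=y^{(t)}_\rho\iff\rho'\in G\rho .$$

*Proof.* The implication from right to left is the invariance noted in Sec. II. For $n=1$, the converse follows from Lemma 1. For $n=2$, Secs. IV and V give the orders $7$, $4d$ and $3(d_A+d_B-1)$ in the three cases, each at most $6d-3$. For $3\le n\le5$, Proposition 3 gives order at most $6(5d-4)\le40d-31$.

Let $n\ge6$ and $s=20d-16$. Partition the parties into blocks $B_1,\dots,B_r$ of size three or four, and put $R_j=B_1\cup\dots\cup B_j$. Taking a marginal is a surjective affine map between spaces of unit-trace Hermitian operators, so it pulls generic properties back to generic properties. By Proposition 3 and Lemma 5, a generic $\rho$ therefore satisfies both of the following:

- Order $s+1$ determines every $\rho_{B_j}$.
- Every $\rho_{B_j}$ and every $\rho_{R_j}$ is an $s$-reference.

Let $\rho'$ have the same correlators of order $2s+1=40d-31$. On each block, its marginal differs from that of $\rho$ by a local symmetry. The blocks are disjoint, so these symmetries combine into one element of $G$. After applying it, $\rho'_{B_j}=\rho_{B_j}$ for all $j$.

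Lemma 6, applied to $R_{j-1}$ and $B_j$, now gives $\rho'_{R_j}=\rho_{R_j}$ by induction on $j$. The case $j=r$ is $\rho'=\rho$. ∎

For a generic state, correlators of higher order thus add no further information. In particular, the data decide full separability, since every element of $G$ preserves the set of fully separable states. Appendix B converts the theorem into a convergent estimator.

### A. The bipartite case

**Corollary 1.** *For a generic bipartite state, order $6d-3$ determines separability, the negativity, and the unordered pair of spectra of $\rho$ and $\rho^{\Gamma_B}$. If $\rho^{\Gamma_B}$ is not positive semidefinite, it determines the state up to local unitaries and complex conjugation.*

*Proof.* The orbit $G\rho$ consists of the local-unitary classes of $\rho$, $\rho^{\mathsf T}$, $\rho^{\Gamma_B}$ and $(\rho^{\Gamma_B})^{\mathsf T}$. If $\rho^{\Gamma_B}$ has a negative eigenvalue, only the first two classes contain states. Otherwise all four consist of states of zero negativity. Separability is preserved in both cases. ∎

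The moments $\operatorname{Tr}\rho^3$ and $\operatorname{Tr}(\rho^{\Gamma_B})^3$, which Ref. [4] obtains only as a sum, are therefore separately determined for generic states with nonpositive partial transpose. This is consistent with Ref. [11], since the argument uses higher orders and the positivity of $\rho$.

### B. States of fixed rank

States of deficient rank have measure zero, so Theorem 1 alone does not cover them.

**Corollary 2.** *Let $n\ge8$, $d_k=d$ for all $k$, and $1\le r\le d^n$. For almost every complex $d^n\times r$ matrix $W$, order $60d-47$ determines $\rho=WW^\dagger/\operatorname{Tr}WW^\dagger$. In particular, it determines almost every pure state.*

*Proof.* Start from blocks of size three or four, and merge the two smallest groups until at most three groups remain. Each group has at most $n/2$ parties, so every state on it has a purification on its complement. A nonzero polynomial in the marginal on that group is therefore a nonzero rational function of $W$.

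For almost every $W$, each of these marginals is thus determined by Theorem 1 and is an $s$-reference with $s=20d-16$. Align the groups by an element of $G$, and apply Lemma 6 with $q\le3$. ∎

## VIII. Partial transposition and information limits

We first show that the order cannot be bounded independently of $d$.

**Proposition 4.**

1. *For $n=1$, no order below $d$ determines a generic state.*
2. *For $n\ge2$ and any local dimensions, a generic state shares its third-order correlators with infinitely many $G$-inequivalent states.*
3. *For $n\ge2$ and $d_k=d$, any order $t$ that determines a generic state satisfies $t^t\ge d^2/2$.*

*Proof.* For one party, the correlators are polynomials in $\operatorname{Tr}\rho^m$ with $m\le t$. For $t<d$, these leave a continuous family of spectra near any simple spectrum.

For $n\ge2$, put $\mathcal D=\prod_kd_k^2$. Orbits have dimension at most $\sum_k(d_k^2-1)\le\mathcal D/2$. By the constant-rank theorem, the fibre of $y^{(t)}$ through a generic point has dimension at least $\mathcal D-1-N_t$. Near a state of full rank, this fibre consists of states. It contains infinitely many orbits unless
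$$N_t\ge\mathcal D/2-1 .\tag{8.1}$$

For $t=3$, the identity, a transposition and a three-cycle fix $5,3,2$ local patterns when $d_k\ge3$, and $4,2,1$ patterns for a qubit. These numbers are at most $d_k^2$, $d_k^2/2$ and $d_k^2/4$. Burnside's formula gives
$$N_3\le\frac{\mathcal D}{6}\Big(1+\frac34+\frac2{16}\Big)=\frac{5\mathcal D}{16},$$
which violates (8.1) because $\mathcal D\ge16$.

In general $N_t\le t^{tn}$. For equal dimensions, (8.1) then gives $t^{tn}\ge d^{2n}/4\ge(d^2/2)^n$. ∎

As a bound valid for all $n$, the linear growth in Theorem 1 is therefore optimal. The exceptional set in that theorem is also necessary, even for the detection of entanglement.

**Proposition 5.** *There are a separable and an entangled qubit–qutrit state with identical correlators at every order.*

*Proof.* Let $J_i$ be the spin-one matrices and let $S_i=\sigma_i\oplus0$ act on $\mathbb C^3$. Put
$$\rho_J=\frac16\Big(I-\frac12\sum_i\sigma_i\otimes J_i\Big),\qquad\rho_S=\frac16\Big(I-\frac12\sum_i\sigma_i\otimes S_i\Big).$$
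Both have qutrit marginal $I/3$. For every unit vector $u$, both $u\cdot J$ and $u\cdot S$ have eigenvalues $1,0,-1$. Given the measurement direction $u$ of the qubit, the Haar rotation of the qutrit therefore produces the same distribution of probability tables for the two states. All correlators agree.

The state $\rho_J$ belongs to the rotationally invariant family studied in Ref. [16]. The spin-one coherent states satisfy $\mathbb E_u|u\rangle\langle u|=I/3$ and $\mathbb E_u\,u_i|u\rangle\langle u|=J_i/6$. Hence
$$\rho_J=\mathbb E_u\Big[\frac{I-u\cdot\sigma}{2}\otimes|u\rangle\langle u|\Big]$$
is separable.

The operator $\sum_i\sigma_i\otimes S_i$ has eigenvalues $1,1,1,-3,0,0$, so $\rho_S$ is a state. Transposing the qubit is unitarily equivalent to $\sigma_i\mapsto-\sigma_i$. The partial transpose of $\rho_S$ thus has the eigenvalue $-1/12$, and $\rho_S$ is entangled. ∎

## IX. Conclusion

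Measurements in unrecorded local random bases lose nothing about a generic state except its local frames and the choice of transposition at each party. The number of shots needed per setting is linear in the local dimension and does not depend on the number of parties. The third-order invariants of Ref. [4] are an early level of this hierarchy, and are provably incomplete for every multipartite system.

Several questions remain open. We have not optimized the constants in Theorem 1. For $n\ge2$ and equal dimensions, the smallest sufficient order lies between orders of magnitude $\log d/\log\log d$ and $d$. We also give no bound on the number of settings that is uniform in the state, and no classification of the exceptional states.

## Appendix A: Genericity of the conditions

Let $\mathcal S\subset\mathcal H$ be the affine subspace on which the relevant marginals are diagonal. These are the qudit marginal in Sec. IV B and all one-party marginals in Sec. V. The codimension of $\mathcal S$ is $\sum_k(d_k^2-d_k)$, summed over those parties.

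Each condition fails on an algebraic subset of $\mathcal S$, defined by discriminants or minors. Suppose that each individual requirement holds somewhere on $\mathcal S$. Then the union $Z$ of the failing sets has lower dimension than $\mathcal S$.

The set $Z$ is invariant under diagonal unitaries at the relevant parties. Its saturation under all unitaries at those parties is therefore semialgebraic, of dimension at most
$$\dim Z+\sum_k(d_k^2-d_k)<\dim\mathcal H .$$
It is thus contained in the zero set of a nonzero polynomial. It remains to give an example for each requirement. Conditions (Q1), (Q2) and (C1) are immediate.

**Condition (Q3).** Since $d\ge3$, the vectors $r_a,r_b,r_0$ can be prescribed independently. Choose them to form a basis whose dual basis satisfies $r^a\cdot r^b\ne0$. In this basis, the five bilinear values give every entry of $K$ except $r_a^{\mathsf T}Kr_b$. That entry occurs in $\operatorname{Tr}K$ with the nonzero coefficient $2r^a\cdot r^b$.

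**Condition (Q4).** The three vectors on a triangle are unconstrained. Let $\hat e_1,\hat e_2,\hat e_3$ be the standard basis of $\mathbb R^3$. For the first list in (3.4), take $v^{ab}=v^{bc}=\hat e_1$ and $v^{ca}=\hat e_2+i\hat e_3$. Then $\tau_0=\hat e_2+i\hat e_3$.

For the second list, take $v^{ab}=\hat e_1+i\hat e_2$, $v^{bc}=\hat e_1-i\hat e_2$ and $v^{ca}=\hat e_1+\hat e_3$. Then $\tau_0=4\hat e_1+2\hat e_3$ and $\tau_1=2\hat e_1-2i\hat e_2$.

**Condition (C2).** On $\mathcal S$, the vectors $v^{k,ab}$ with $a<b$ are independent parameters, subject only to $\sum_\beta v^{k,ab}_\beta=0$. They have at least three components. Put $\omega=e^{2\pi i/3}$ and $\epsilon=(1,\omega,\omega^2,0,\dots,0)$.

The triple $(\epsilon,\bar\epsilon,\epsilon)$ gives $\tau_0=\epsilon$, which verifies the first list in (3.4). The triple $(\epsilon,\epsilon,\epsilon)$ gives $\tau_0=(1,1,1,0,\dots,0)$ and $\tau_1=\epsilon$, which verifies the second.

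**Condition (C3).** Number the parties of the cube cyclically, and put $v_k(x)=i^{x_{k+1}}$. This does not depend on $x_k$, as required. As $x$ varies, the tensors in (C3) run through a product basis.

It remains to meet the zero-sum constraints. If $m=2$, the cube uses only two components of each vector, and a third component can absorb their sum. If $m\ge3$, multiply $v_k(x)$ by $(-1)^{x_{k+2}}$ and set the components outside the cube to zero. Each sum then vanishes, and each tensor changes only by a sign.

## Appendix B: From measured frequencies to a state estimate

Take $M$ independent settings with $t$ shots each, where $t$ is as in Theorem 1. Let $\widehat y$ be the empirical distribution of the $t$-shot records. Since $y^{(t)}_\rho$ is a probability vector,
$$\mathbb E\|\widehat y-y^{(t)}_\rho\|_2^2\le1/M .$$
Let $\widehat\rho$ minimize $\|y^{(t)}_\sigma-\widehat y\|_2$ over states $\sigma$.

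At a generic $\rho$, the map $y^{(t)}$ has locally constant rank, and its fibre is $G\rho$ by Theorem 1. The constant-rank theorem gives, for $\sigma$ near $\rho$,
$$\min_{g\in G}\|\sigma-g\rho\|_2\le C(\rho)\,\|y^{(t)}_\sigma-y^{(t)}_\rho\|_2 .$$
The group $G$ acts by Hilbert–Schmidt isometries, so the inequality holds near the whole orbit. On the remaining compact set of states, $\|y^{(t)}_\sigma-y^{(t)}_\rho\|_2$ is bounded away from zero. The inequality therefore holds for all states after $C(\rho)$ is enlarged.

The definition of $\widehat\rho$ gives $\|y^{(t)}_{\widehat\rho}-y^{(t)}_\rho\|_2\le2\|\widehat y-y^{(t)}_\rho\|_2$. Hence
$$\mathbb E\min_{g\in G}\|\widehat\rho-g\rho\|_2^2\le\frac{4C(\rho)^2}{M}.$$
The constant depends on the state and the dimensions, and we do not estimate it.

## References

[1] S. J. van Enk and C. W. J. Beenakker, Phys. Rev. Lett. **108**, 110503 (2012).

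[2] A. Elben, B. Vermersch, C. F. Roos and P. Zoller, Phys. Rev. A **99**, 052323 (2019).

[3] P. Cieśliński et al., *Analysing quantum systems with randomised measurements*, arXiv:2307.01251.

[4] G. Scala, C. C. Mattiacci and G. Sarbicki, *Third-Order Quantum Information from Distributed Randomized Measurements*, arXiv:2611.13099.

[5] G. Scala, A. Bera and G. Sarbicki, *Entanglement detection via third-order local invariants from randomized measurements*, arXiv:2506.18303.

[6] G. Scala, C. C. Mattiacci, D. Pietryka and G. Sarbicki, *Finite-size Entanglement Certification via Third-Order Local Randomized Measurements*, arXiv:2604.13165.

[7] H.-Y. Huang, R. Kueng and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[8] A. Elben et al., Phys. Rev. Lett. **125**, 200501 (2020).

[9] N. Wyderka et al., *Complete characterization of quantum correlations by randomized measurements*, Phys. Rev. Lett. **131**, 090201 (2023).

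[10] Y. Makhlin, Quantum Inf. Process. **1**, 243 (2002).

[11] J. Eisfeld and N. Wyderka, *Entanglement quantification with randomized measurements is maximally difficult*, arXiv:2604.15029.

[12] V. M. Panaretos, *On random tomography with unobservable projection angles*, arXiv:0909.0349.

[13] A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry and A. S. Wein, *Estimation under group actions: recovering orbits from invariants*, Appl. Comput. Harmon. Anal. **66**, 236 (2023).

[14] B. Kraus, Phys. Rev. Lett. **104**, 020504 (2010).

[15] P. B. Denton, S. J. Parke, T. Tao and X. Zhang, Bull. Amer. Math. Soc. **59**, 31 (2022).

[16] J. Schliemann, Phys. Rev. A **68**, 012309 (2003).
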